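# Simulation of the generalized Langevin equation using a signed ensemble of small Markovian embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Markovian embedding replaces the memory and the colored noise of the generalized Langevin equation (GLE) by $d$ auxiliary variables. For power-law kernels the best known error decays as $\exp(-c\sqrt d)$, so accuracy $\varepsilon$ costs $d\sim\log^2(1/\varepsilon)$. We show that trajectory averages can be obtained from much smaller embeddings. Each trajectory is run with a coarse embedding and a few randomly drawn extra modes, and it enters the average with a known sign. For analytic nonlinear forces and observables on a fixed time interval, we prove that the error becomes $\exp(-c\,d^{3/2})$, so that $d\sim\log^{2/3}(1/\varepsilon)$ suffices. The sampling overhead tends to one, the cost per step is $O(d)$, and no fluctuation-dissipation relation is needed. For subdiffusion we prove that the exponent $2/3$ is optimal, and that every single embedding, or probability mixture of embeddings, needs $d\gtrsim\log^2(1/\varepsilon)$.

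## I. Introduction

Eliminating an environment from the equations of motion leaves a particle with delayed friction and correlated noise [1]. For unit mass the result is the GLE

$$
\dot v(t)=F(x(t))-\int_0^t M(t-s)v(s)\,ds+\xi(t),\qquad \langle\xi(t)\xi(s)\rangle=N(|t-s|), \tag{1}
$$

with $v=\dot x$. It describes subdiffusion in viscoelastic media [2] and quantum Brownian motion [3]. In both cases the kernels have algebraic tails, and in the second they violate the classical fluctuation-dissipation theorem (FDT).

The usual way to avoid storing the history is to encode it in $d$ auxiliary variables, for example through a Prony series [4]. Kondaurov and Polyakov [5] recently obtained such variables from the leading eigenvectors of a memory intensity operator, which is the Gram matrix of the shifted kernel. Their method handles memory and noise without the FDT and costs $O(d^2)$ per step. They validate it numerically on the two problems above and give no bound on $d$.

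Rigorous bounds are available for exponential sums. Bayer and Breneis [6] proved the rate $\exp(-c\sqrt d)$ for stochastic Volterra equations with a fractional kernel. Huang *et al.* [7] proved that $O(\log^2(1/\varepsilon))$ exponentials suffice at fixed horizon for a wide class of Gaussian baths. Lang and Lu [8] bounded the trajectory error of the GLE by the kernel error. The squared logarithm is a real barrier for kernel approximation: Trowbridge [9] proved a matching lower bound for a gapless zero-temperature bath.

All these methods use the same embedding for every trajectory. The quantities of interest, however, are averages over many trajectories, and we exploit this freedom. We let the embedding vary between trajectories and choose signed weights so that its errors cancel to high order. With $n+2k$ variables, the error of an $n$-variable embedding is raised to the power $k+1$, up to a factor $k^{O(k)}$. This lowers the number of variables from $\log^2(1/\varepsilon)$ to $\log^{2/3}(1/\varepsilon)$.

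Several ingredients come from other fields. Sampling with signed weights underlies probabilistic error cancellation [10], and random mixing is known to square gate errors [11]. Our weights have the form of a signed compound Poisson measure [12]. The closest work on baths is that of Cirio *et al.* [13], who extrapolate over physical pseudomode models in order to reproduce an unphysical one. To our knowledge, the use of signed ensembles to reduce the number of modes, and the bounds below, are new.

Section II states the problem. Section III constructs the ensemble and bounds its error. Section IV treats the benchmarks of Ref. [5] and proves the lower bounds, and Section V concludes. All results are analytical.

## II. Model and problem formulation

We work on a fixed interval $[0,T]$. A *kernel* is a real measure $\kappa\delta_0+K(t)\,dt$ on $[0,\infty)$, with norm $\|K\|=|\kappa|+\int_0^T|K|\,dt$. The Dirac part describes instantaneous friction or white noise. A kernel is of *positive type* if its Laplace transform satisfies $\operatorname{Re}\hat K(s)\ge0$ for $\operatorname{Re}s>0$.

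A *bath* is a pair $B=(M,N)$ with $N$ of positive type, and $\|B\|=\|M\|+\|N\|$. The integrated noise $W(t)=\int_0^t\xi$ is the centered Gaussian process with

$$
\Big\langle\int\phi\,dW\int\chi\,dW\Big\rangle=\int N(du)\int\big[\phi(t+u)\chi(t)+\phi(t)\chi(t+u)\big]dt. \tag{2}
$$

We read Eq. (1) in the integrated form

$$
v(t)=v_0+W(t)+\int_0^t\big[F(x(s))-(M*v)(s)\big]ds,\qquad x(t)=x_0+\int_0^tv. \tag{3}
$$

For paths, $\|\cdot\|$ is the supremum norm on $[0,T]$.

Fix $b>0$. We assume that $F$ is real on the real axis and holomorphic in $|\operatorname{Im}x|<b$, with $|F'|\le L$ there. Harmonic, periodic and tilted periodic potentials are examples. The class $\mathcal O$ of observables consists of the real functionals $f(v)$ on $C[0,T]$ that extend holomorphically to $\|\operatorname{Im}v\|<b$ with $|f(v)|\le e^{\|v\|}$. Up to normalization, it contains all multi-time moments of velocity and displacement, as well as $\cos q(x(t)-x_0)$. We write $\langle f\rangle_B$ for the average under Eq. (3).

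Constants $C,c>0$ may change from line to line. They depend on $T$, $b$, $L$, $F(0)$ and the target bath, but not on $f$ or on the number of modes.

### A. Markovian embeddings

A kernel has *degree* $n$ if its function part is an exponential sum with $n$ terms, counted with multiplicity. A damped oscillation has degree two. A bath is an *embedding of order $d$* if $\deg M+\deg N\le d$.

When the exponentials decay, as they do in all our constructions, such a bath is simulated with $d$ real variables. The memory force is the output of a linear system of dimension $\deg M$ driven by $v$. The noise spectrum $2\operatorname{Re}\hat N(i\omega)$ is a nonnegative rational function. Its stable spectral factor gives a linear system of dimension at most $\deg N$, driven by white noise and started in its stationary state. In real Jordan form, both systems have $O(d)$ nonzero coefficients.

### B. Problem statement

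An *ensemble of order $d$* is a finite signed measure $w$ on embeddings of order $d$. Its error for the target bath $B$ is

$$
\operatorname{err}(w)=\sup_{f\in\mathcal O}\ \sup_{|x_0|,|v_0|\le1}\Big|\langle f\rangle_B-\int\langle f\rangle_{B'}\,w(dB')\Big|, \tag{4}
$$

which we take to be infinite if an integral does not exist. The weights may not depend on the observable, the initial condition or the trajectory. A conventional embedding is a point mass.

We want the smallest $d$ for which $\operatorname{err}(w)\le\varepsilon$. We also want the total variation of $w$ to be close to one, since it controls the Monte Carlo variance.

### C. Residual of an embedding

Call a kernel $a$ *elementary* if it is decaying, of positive type, of degree at most two, and $\|a\|\le1$. In particular, $\delta_0$ is elementary. The elementary baths are the pairs $A=(a,0)$ and $A=(0,a)$.

Let $B_0$ be a coarse embedding. We say that the residual $B-B_0$ has *size* $\rho$ if, on $[0,T]$,

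$$
B-B_0=\int A\,\mu(dA), \tag{5}
$$

where $\mu$ is a signed measure of total variation $\rho$ on elementary baths, and the integral converges in norm. We use the same term for a single kernel. Section III C shows that accurate embeddings with residuals of small size exist.

## III. Ensemble construction and GLE integration

### A. Dependence of averages on the bath

We first show that $\langle f\rangle_B$ is close to a polynomial in $B$. To keep the Gaussian calculus finite-dimensional, let $W_p$ be the piecewise linear interpolant of $W$ on $p$ equal cells. Let $\Psi_p(B)$ be the average of $f$ when $W_p$ replaces $W$ in Eq. (3).

**Lemma 1.** Let $B_0$ be a bath with $\|B_0\|\le R$, and let $f\in\mathcal O$, $|x_0|,|v_0|\le1$ and $k\ge0$. For each $p$ there is a continuous polynomial $P$ of degree at most $k$ on pairs of kernels such that

$$
|\Psi_p(B_0+E)-P(E)|\le\big(C(k+1)^3\|E\|\big)^{k+1} \tag{6}
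$$

whenever $B_0+E$ is a bath and $\|E\|\le1$. Here $C$ depends only on $T,b,L,F(0),R$. On these baths, $\Psi_p$ is uniformly bounded and converges pointwise to $\langle f\rangle$ as $p\to\infty$.

*Proof. Step 1: a fixed noise path.* Write $\Phi(M,W)=f(v)$. For real $W$ and $\|M\|\le R+1$, Eq. (3) has a unique solution, and Grönwall's inequality gives $\|v\|\le C(1+\|W\|)$.

Add complex perturbations $M'$ and $W'$, with $\|M'\|\le1$. The change $u$ of the velocity solves

$$
u(t)=W'(t)+\int_0^t\Big[F\Big(x+\int_0^su\Big)-F(x)-(M+M')*u-M'*v\Big]ds.
$$

By induction, the Picard iterates started from zero satisfy

$$
|u(t)|\le\big(\|W'\|+T\|M'\|\|v\|\big)e^{(LT+R+2)t}
$$

as long as the argument of $F$ stays in the strip. Hence, for $\|M'\|,\|W'\|\le c/(1+\|W\|)$, all iterates satisfy $\|u\|\le\frac b2\min(1,1/T)$. They are holomorphic in $(M',W')$ and converge uniformly. So $\Phi$ is holomorphic on this ball and bounded there by $e^{C(1+\|W\|)}$.

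Take $j\ge1$ unit directions, each in $M$ or in $W$, and apply Cauchy's estimate on the polydisc with radii $c/[j(1+\|W\|)]$. Using $y^j\le j^je^y$, we obtain

$$
|\partial_1\cdots\partial_j\Phi|\le(Cj)^{2j}e^{C\|W\|}. \tag{7}
$$

*Step 2: moments.* Equation (2) gives $\langle(W(t)-W(s))^2\rangle\le2\|N\|\,|t-s|$, so $W$ has continuous paths. The Sudakov–Fernique comparison with Brownian motion and Borell's concentration inequality [14] bound $\langle e^{C\|W\|}\rangle$ uniformly for $\|N\|\le R+1$. Since $\|W_p\|\le\|W\|$ and $W_p\to W$ uniformly, the last assertion of the lemma follows by dominated convergence.

*Step 3: variation of the covariance.* Write $W_p=\sum_iX_i\phi_i$, where $X_i$ is the increment on cell $i$ and $\phi_i$ is a ramp of norm one. The covariance matrix $\Sigma(N)$ of the increments is linear in $N$. By Eq. (2), $\sum_{ij}|\Sigma_{ij}(N)|\le2T\|N\|$, also for signed $N$.

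For $E=(E_M,E_N)$, define the constant-coefficient operator

$$
\mathcal L_E=D_M[E_M]+\tfrac12\sum_{ij}\Sigma_{ij}(E_N)\,\partial_{X_i}\partial_{X_j},
$$

where $D_M[E_M]$ is the derivative with respect to $M$ in the direction $E_M$. It is linear in $E$. The segment $B_0+sE$, $0\le s\le1$, consists of baths. The Gaussian interpolation formula [14], which also holds for degenerate covariances, gives

$$
\frac{d^j}{ds^j}\Psi_p(B_0+sE)=\langle\mathcal L_E^j\Phi\rangle_{B_0+sE}.
$$

The operator $\mathcal L_E^j$ is a sum of derivatives of order at most $2j$ along unit directions. Its coefficients have total mass at most $((1+T)\|E\|)^j$. By Eq. (7) and Step 2, the right side is therefore at most $(Cj^4\|E\|)^j$.

Take $P(E)=\sum_{j\le k}\langle\mathcal L_E^j\Phi\rangle_{B_0}/j!$. Taylor's formula and $j!\ge(j/e)^j$ give Eq. (6). ∎

### B. Explicit construction of the ensemble

By Lemma 1, it is enough to find a measure concentrated near $B_0$ that averages every polynomial of degree $k$ to its value at $B$. We may add elementary baths only with nonnegative amplitudes, so that the noise remains realizable. We therefore use a one-sided differentiation rule.

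For $k\ge1$, take the nodes $y_l=\sin^2(\pi l/2k)$, $l=0,\dots,k$. Let $\beta_l$ be the derivative at zero of the $l$th Lagrange basis polynomial. Then

$$
g'(0)=\sum_l\beta_l\,g(y_l)\quad\text{for }\deg g\le k,\qquad \sum_l|\beta_l|=2k^2. \tag{8}
$$

For the second identity, note that $\beta_l$ has sign $(-1)^{l+1}$, by the product formula for the Lagrange basis. Now apply the rule to the Chebyshev polynomial $g(y)=T_k(1-2y)$, which has $g(y_l)=(-1)^l$ and $g'(0)=-2k^2$.

Given Eq. (5) and a parameter $\tau>0$, put $\eta=2k^2\rho/\tau$ and define

$$
\nu=\frac1\eta\sum_{l=0}^k\beta_l\int\delta_{\eta y_lA}\,\mu(dA),\qquad
w=\delta_{B_0}*\sum_{j=0}^k\frac{\nu^{*j}}{j!}. \tag{9}
$$

Here $\delta_E$ is the point mass at the pair $E$, and convolution of measures corresponds to addition of baths. Each member of $w$ is thus $B_0$ plus at most $k$ weakly coupled elementary baths.

**Theorem 1.** Let $B_0$ be an embedding of order $n$ whose residual has size $\rho>0$. Let $k\ge1$ and $2k^3\rho\le\tau\le1$. Then $w$ is an ensemble of order $n+2k$. It has total mass one and total variation at most $e^\tau$, and

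$$
\operatorname{err}(w)\le\Big(\frac{Ck^6\rho}{\tau}\Big)^{k+1}. \tag{10}
$$

*Proof.* Every member has the form $B_0+E$ with $E=\eta\sum_{i\le j}y_{l_i}A_i$ and $j\le k$. Its noise kernel is of positive type, its order is at most $n+2k$, and $\|E\|\le k\eta\le1$. By Eq. (8), the total variation of $\nu$ is at most $2k^2\rho/\eta=\tau$. That of $w$ is therefore at most $e^\tau$.

Put $E_*=B-B_0$, and let $P$ be a continuous polynomial of degree at most $k$. For fixed $E$ and $A$, the function $y\mapsto P(E+\eta yA)$ is a polynomial of degree at most $k$. Equations (8) and (5) give

$$
\int P(E+E')\,\nu(dE')=\int DP(E)[A]\,\mu(dA)=DP(E)[E_*].
$$

The result is again a polynomial in $E$ of degree at most $k$. Iterating, we find $\int P\,d\nu^{*j}=D^jP(0)[E_*,\dots,E_*]$. The sum over $j$ is the complete Taylor expansion of $P$, so

$$
\int P(B'-B_0)\,w(dB')=P(E_*). \tag{11}
$$

The choice $P=1$ shows that the total mass is one.

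Now take $P$ from Lemma 1 with $R=\|B\|+1$, and note that $\|E_*\|\le\rho\le k\eta$. Equations (6) and (11) yield

$$
\Big|\Psi_p(B)-\int\Psi_p\,dw\Big|\le(1+e^\tau)\big(C(k+1)^3k\eta\big)^{k+1}.
$$

Substitute $k\eta=2k^3\rho/\tau$ and let $p\to\infty$. ∎

For comparison, Lemma 1 with $k=0$ bounds the error of $B_0$ alone by $C\rho$.

### C. Construction of the coarse embedding

Memory and noise are treated in the same way. For the noise we approximate the correlation function itself, so no causal filter of the target is required.

We begin with general kernels. Let $H_K$ be the operator with kernel $K(t+s)$ on $L^2(0,\infty)$, and let $\sigma_j(K)$ be its singular values. The operator $H_K^*H_K$ is the continuum form of the memory intensity operator of Ref. [5].

**Proposition 1.** If $H_K$ is trace class, then for each $n$ there is a decaying kernel $K_n$ of degree at most $n$ such that $K-K_n$ has size at most

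$$
C_0\Big(n\,\sigma_{n+1}(K)+\sum_{j>n}\sigma_j(K)\Big). \tag{12}
$$

The constant $C_0$ is absolute, and $K_n$ is of positive type if $K$ is.

*Proof.* We use two classical results.

- By the Adamyan–Arov–Krein theorem [15], there is a real decaying exponential sum $K^0$ of degree at most $n$ with $\|H_K-H_{K^0}\|=\sigma_{n+1}(K)$.
- By the Coifman–Rochberg theorem [16], the kernel $r$ of a trace-class Hankel operator has an expansion $r(t)=\sum_jc_j(\operatorname{Re}z_j)e^{-z_jt}$ with $\operatorname{Re}z_j>0$. Moreover, $\sum_j|c_j|$ is at most an absolute constant times the trace norm.

Put $r=K-K^0$. Then $\sigma_j(r)\le\sigma_{n+1}(K)$ and $\sigma_{n+j}(r)\le\sigma_j(K)$ for all $j$. The trace norm of $H_r$ is thus at most $2n\sigma_{n+1}(K)+\sum_{j>n}\sigma_j(K)$.

Taking real parts in the expansion gives $r=\sum_j|c_j|a_j$, where $\deg a_j\le2$ and $\int_0^\infty|a_j|\le1$. The kernels $(\delta_0+a_j)/2$ and $\delta_0$ are elementary, so $r$ has size at most $3\kappa$, where $\kappa=\sum_j|c_j|$.

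Set $K_n=K^0+\kappa\delta_0$. The residual has size at most $4\kappa$. Since $|\hat r(s)|\le\kappa$ in the right half-plane, we have $\operatorname{Re}\hat K_n\ge\operatorname{Re}\hat K$. ∎

Power laws need not be trace class, so we treat them directly. Call $K$ *sectorial* if it is analytic in a sector $|\arg t|<\varphi\le\pi/2$ and satisfies $|K(t)|\le C|t|^{-\alpha}$ there, for some $0<\alpha<1$. No condition is placed on its sign.

**Proposition 2.** If $K$ is sectorial, then for each $n\ge6$ there is a decaying kernel $K_n$ of degree at most $n$ such that $K-K_n$ has size at most $Ce^{-c\sqrt n}$. It is of positive type if $K$ is.

*Proof.* Rotating the ray of integration continues $\hat K$ to $|\arg s|<\pi/2+\varphi$, with $|\hat K(s)|\le C|s|^{\alpha-1}$ on closed subsectors. For $\pi/2<\theta<\pi/2+\varphi$, Laplace inversion along the rays $\arg s=\pm\theta$ gives

$$
K(t)=\frac1{2\pi i}\int_{\mathbb R}\big[g_+(u,t)-g_-(u,t)\big]du,\qquad
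g_\pm=s\hat K(s)e^{st}\big|_{s=e^{u\pm i\theta}}, \tag{13}
$$

for $|\arg t|<\theta-\pi/2$.

*Step 1: quadrature.* This step is the standard contour quadrature [17]. Take $\psi=\varphi/5$ and $\theta=\pi/2+3\psi$. For $|\arg t|\le\psi$ and $|\operatorname{Im}u|\le\psi$,

$$
|g_\pm|\le C|s|^\alpha e^{-|s||t|\sin\psi}. \tag{14}
$$

Let $J=\lfloor(n-2)/4\rfloor$ and $h=J^{-1/2}$. Let $K^0$ be the trapezoidal sum for Eq. (13) with nodes $u=jh$, $|j|\le J$. It is real on the real axis and has degree at most $4J+2\le n$.

For a function analytic and decaying in the strip $|\operatorname{Im}u|\le\psi$, the error of the infinite trapezoidal sum is at most $2/(e^{2\pi\psi/h}-1)$ times its largest $L^1$ norm on a horizontal line [17, Theorem 5.1]. By Eq. (14), this error is at most $Ce^{-2\pi\psi\sqrt J}|t|^{-\alpha}$.

To bound the omitted terms, use $e^{-y}\le y^{-\zeta}$ in Eq. (14), with $\zeta=\alpha/2$ for $j<-J$ and $\zeta=(1+\alpha)/2$ for $j>J$. Both tails are geometric series. Altogether, for $|\arg t|\le\psi$,

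$$
|K-K^0|\le Ce^{-c_1\sqrt J}m(t),\qquad m(t)=|t|^{-\alpha/2}+|t|^{-(1+\alpha)/2}.
$$

*Step 2: positivity.* Put $\gamma=e^{-c_1\sqrt J/2}$ and

$$
K_n=K^0e^{-\gamma t}+\kappa\delta_0,\qquad \kappa=\int_0^\infty|K-K^0|e^{-\gamma t}dt\le C\gamma .
$$

Then $\operatorname{Re}\hat K_n(s)\ge\operatorname{Re}\hat K(s+\gamma)$ for $\operatorname{Re}s>0$, so positive type is preserved.

*Step 3: size of the residual.* The Dirac part has size $\kappa$. The function part is $r=K(1-e^{-\gamma t})+(K-K^0)e^{-\gamma t}$. Since $|1-e^{-\gamma t}|\le2|\gamma t|^{\alpha/2}$, we have $|r|\le C\gamma^{\alpha/2}m(t)$ for $|\arg t|\le\psi$.

Apply Eq. (13) to $r$, with $\theta=\pi/2+\psi/2$. This represents $r$ as an integral over $z=|s|$ of the functions $e^{-\lambda_1zt}\cos\lambda_2zt$ and $e^{-\lambda_1zt}\sin\lambda_2zt$, where $\lambda_1=\sin(\psi/2)$ and $\lambda_2=\cos(\psi/2)$. The coefficients are bounded by $C\gamma^{\alpha/2}(z^{\alpha/2-1}+z^{(\alpha-1)/2})$.

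Both functions are fixed linear combinations of

$$
e^{-\lambda_1zt}\cos\lambda_2zt\qquad\text{and}\qquad e^{-\lambda_1zt}\Big(\cos\lambda_2zt+\frac{\lambda_1}{\lambda_2}\sin\lambda_2zt\Big).
$$

These two kernels are of positive type, because their Laplace transforms are

$$
\Big[s+\lambda_1z+\frac{\lambda_2^2z^2}{s+\lambda_1z}\Big]^{-1}\qquad\text{and}\qquad\Big[s+\frac{z^2}{s+2\lambda_1z}\Big]^{-1}.
$$

Their norms are at most $C\min(T,1/z)$. Hence $r$ has size at most

$$
C\gamma^{\alpha/2}\int_0^\infty\big(z^{\alpha/2-1}+z^{(\alpha-1)/2}\big)\min(T,1/z)\,dz\le C\gamma^{\alpha/2}.\qquad∎
$$

### D. Solving the GLE with the ensemble

The embedding $B_0$ and the measure $\mu$ are computed once. Put $Z=\sum_{j\le k}\tau^j/j!$. Each trajectory is then generated as follows.

1. Draw $j\in\{0,\dots,k\}$ with probability $\tau^j/(j!\,Z)$.
2. For each $i\le j$, draw $A_i$ from $|\mu|/\rho$, and draw $l_i$ with probability $|\beta_{l_i}|/2k^2$.
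3. Integrate the Markovian system with bath $B_0+\eta\sum_iy_{l_i}A_i$.
4. Return $Zf(v)$, multiplied by the signs of $\mu$ at all $A_i$ and by the signs of all $\beta_{l_i}$.

By Eq. (9), the mean of the output is $\int\langle f\rangle_{B'}\,w(dB')$. Its second moment is at most $e^{2\tau}\sup_{B'}\langle f^2\rangle_{B'}$. The supremum is bounded independently of $n$ and $k$, by Steps 1 and 2 of Lemma 1. The mean number of extra modes is at most $\tau$, and one evaluation of the drift costs $O(d)$ operations.

If $M_0$ is of positive type, every member has passive friction. If the FDT $N=\vartheta M$ holds, we can choose $N_0=\vartheta M_0$ and use the pairs $(a,\vartheta a)/(1+\vartheta)$ as elementary baths. Every member then satisfies the FDT exactly, and Theorem 1 holds with order $n+4k$.

## IV. Results

### A. Algebraic kernels and quantum Brownian motion at zero temperature

**Theorem 2.** Let $M$ and $N$ be sectorial, with $N$ of positive type. For all large $d$ there is an ensemble of order $d$ with total variation at most $1+e^{-c\sqrt d}$ and

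$$
\operatorname{err}(w)\le\exp(-c\,d^{3/2}). \tag{15}
$$

Thus $d=O(\log^{2/3}(1/\varepsilon))$ variables suffice for accuracy $\varepsilon$.

*Proof.* Apply Proposition 2 to both kernels with degree $\lfloor d/4\rfloor$. The residual has size at most $\bar\rho=Ce^{-c\sqrt d}$. Take $k=\lfloor d/4\rfloor$ and $\tau=\bar\rho^{1/2}$. For large $d$ the hypotheses of Theorem 1 hold, and the order is at most $d$. The error is at most $(Cd^6\bar\rho^{1/2})^{k+1}$, which gives Eq. (15). ∎

The quantum benchmark of Ref. [5], with cutoff time $t_c$, is

$$
M(t)=\frac2\pi\frac{t_c}{t_c^2+t^2},\qquad N(t)=\frac1\pi\frac{t_c^2-t^2}{(t_c^2+t^2)^2}=\frac1\pi\int_0^\infty\omega e^{-t_c\omega}\cos\omega t\,d\omega .
$$

Both kernels are $O((1+|t|^2)^{-1})$ in $|\arg t|<\pi/4$, so they are sectorial with $\alpha=1/2$. The integral shows that $N$ is of positive type. Theorem 2 therefore applies, with any force allowed in Sec. II. This noise spectrum violates the Paley–Wiener condition and has no causal filter in continuous time, which is no obstacle here.

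For other kernels, we combine Theorem 1 with Proposition 1. Suppose that the singular values of both $H_M$ and $H_N$ obey one of the following bounds.

- If $\sigma_j\le Ce^{-cj^{\zeta}}$ with $\zeta>0$, the same choice of parameters gives the error $\exp(-c\,d^{1+\zeta})$.
- If $\sigma_j\le Cj^{-\zeta}$ with $\zeta>1$, then $\rho\le Cd^{1-\zeta}$. Take $\tau=1$ and $k=\lfloor c\,d^{\chi}\rfloor$, with $\chi=\min\{1,(\zeta-1)/6\}$ and $c$ small. The base of the power in Eq. (10) is then below $1/e$, and the error is at most $\exp(-c\,d^\chi)$.

Thus even algebraic convergence of the embedding becomes faster than any power of $d$.

### B. Limits for arbitrary ensembles

Take $F=0$. The velocity is $v=v_0G+u$, where $\hat G(s)=1/(s+\hat M(s))$ and $u$ is a centered Gaussian process that does not depend on $v_0$. In the rest of this section, $\sigma_j(G)$ denotes the singular values of the operator with kernel $G(t+t')$ on $L^2(0,T/2)$.

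**Theorem 3.** Let $F=0$ and $n=d+2$. Every ensemble $w$ of order $d$, whatever its total variation, satisfies

$$
\operatorname{err}(w)\ge\frac{\sigma_1(G)\,\sigma_2(G)\cdots\sigma_n(G)}{T^n\,n!}. \tag{16}
$$

If $w$ is a probability measure, then also

$$
\operatorname{err}(w)\ge T^{-2}e^{-\|G\|_\infty}\,\sigma_n(G)^2. \tag{17}
$$

*Proof.* Let $G'$ be the response function of a member of the ensemble. Its Laplace transform has at most $d+1$ poles, so $G'(t+t')$ has rank at most $n-1$.

For Eq. (16), choose times $t_i,t_j'\in[0,T/2]$, $1\le i,j\le n$, and put

$$
f(v)=(n!)^{-2}\det[v(t_i+t'_j)].
$$

This observable belongs to $\mathcal O$, because $|\det|\le n!\,\|v\|^n\le(n!)^2e^{\|v\|}$. Its average is a polynomial in $v_0$ of degree at most $n$. The coefficient of $v_0^n$ is $(n!)^{-2}\det[G(t_i+t_j')]$ for the target, and it is zero for every member of the ensemble.

The difference in Eq. (4) is therefore a polynomial in $v_0$ with this leading coefficient. By Chebyshev's inequality, the leading coefficient of a degree-$n$ polynomial is at most $2^{n-1}$ times its maximum modulus on $[-1,1]$. Hence

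$$
\big|\det[G(t_i+t_j')]\big|\le2^n(n!)^2\operatorname{err}(w).
$$

On the other hand, the Hilbert–Schmidt norm of the $n$th exterior power of the operator gives

$$
\int_{[0,T/2]^{2n}}\det[G(t_i+t_j')]^2\,dt\,dt'=(n!)^2\sum_{j_1<\dots<j_n}\sigma_{j_1}^2\cdots\sigma_{j_n}^2\ge(n!)^2\sigma_1^2\cdots\sigma_n^2 .
$$

These two relations imply Eq. (16).

For Eq. (17), use $f(v)=\frac12e^{-\|G\|_\infty}(v(t)-v_0G(t))^2$, which lies in $\mathcal O$ for $|v_0|\le1$. Subtracting the errors at $v_0=1$ and $v_0=0$ removes the noise and leaves

$$
\int(G'(t)-G(t))^2\,dw\le4e^{\|G\|_\infty}\operatorname{err}(w),\qquad0\le t\le T.
$$

By the rank bound, every member satisfies $\iint_{[0,T/2]^2}(G'-G)^2(t+t')\,dt\,dt'\ge\sigma_n(G)^2$. Averaging over $w$ gives Eq. (17). ∎

Random choice of the embedding can thus at best square the first discarded singular value. Going further requires negative weights, and the limit is then set by the product of the singular values.

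### C. Subdiffusion

Let $M(t)=N(t)=t^{-\alpha}/\Gamma(1-\alpha)$ with $0<\alpha<1$. The benchmark of Ref. [5] is $\alpha=1/2$.

**Theorem 4.** For the free subdiffusive particle, the least order that achieves error $\varepsilon\to0$ is

$$
d=\Theta\big(\log^2(1/\varepsilon)\big)
$$

for single embeddings and for probability ensembles, and

$$
d=\Theta\big(\log^{2/3}(1/\varepsilon)\big)
$$

for signed ensembles.

*Proof.* The kernel is sectorial, and it is of positive type because $\hat M=s^{\alpha-1}$. The first upper bound follows from Proposition 2 and Lemma 1 with $k=0$. The second is Theorem 2. By Theorem 3, both lower bounds follow once we show that

$$
\sigma_j(G)\ge e^{-C\sqrt j}\qquad(j\ge1). \tag{18}
$$

The transform $\hat G=s^{1-\alpha}/(s^{2-\alpha}+1)$ has two poles and a cut along the negative axis. Inversion gives the known decomposition [18] $G=G_2-G_c$, where $G_2$ has degree two and

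$$
G_c(t)=\int_0^\infty e^{-zt}q(z)\,dz,\qquad q(z)=\frac{\sin\pi\alpha}{\pi}\,\frac{z^{1-\alpha}}{z^{4-2\alpha}+2z^{2-\alpha}\cos\pi\alpha+1}.
$$

Hence $\sigma_j(G)\ge\sigma_{j+2}(G_c)$. Also $q>0$, and $q(z)\ge cz^{-3}$ for $z\ge1$.

We bound $\sigma_m(G_c)$ by reduction to a Cauchy matrix, a standard device that is also used in Ref. [9]. Put

$$
h=m^{-1/2},\qquad t_i=\min(1,T/2)\,e^{-ih}\quad(1\le i\le m),\qquad \ell=ht_m .
$$

The intervals $[t_i-\ell,t_i]$ lie in $[0,T/2]$ and have disjoint interiors. Let $\phi$ equal $c_i/\sqrt\ell$ on the $i$th interval and zero elsewhere, so that $\|\phi\|_2^2=\sum_ic_i^2$. Since $e^y-1\ge ye^{y/2}$,

$$
\hat\phi(z)^2\ge\ell e^{z\ell}\Big(\sum_ic_ie^{-zt_i}\Big)^2 .
$$

Moreover, $q(z)e^{z\ell}\ge c\ell^3$ for $z\ge1$, because $e^y\ge y^3/6$. The quadratic form of the operator therefore satisfies

$$
\int_0^\infty q\,\hat\phi^2\,dz\ \ge\ c\ell^4\sum_{ij}\frac{c_ic_je^{-t_i-t_j}}{t_i+t_j}
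=c\ell^4\sum_{ij}\tilde c_i\tilde c_j\operatorname{sech}\frac{(i-j)h}2,
$$

where $\tilde c_i=c_ie^{-t_i}/\sqrt{2t_i}$ and $\tilde c_i^2\ge c_i^2/(2e^2)$.

The last matrix is Toeplitz. By Poisson summation, its symbol on $[-\pi,\pi]$ is

$$
\frac{2\pi}h\sum_{l\in\mathbb Z}\operatorname{sech}\frac{\pi(\omega+2\pi l)}h\ \ge\ e^{-\pi^2/h}.
$$

The min–max principle now gives $\sigma_m(G_c)\ge c\ell^4e^{-\pi^2\sqrt m}$. Since $\ell=\min(1,T/2)\,e^{-\sqrt m}/\sqrt m$, Eq. (18) follows. ∎

### D. Comparison with other Markovian embedding approaches

For the subdiffusive kernel at fixed $T$, the situation is as follows.

| Approach | Variables per trajectory for accuracy $\varepsilon$ |
|---|---|
| Relevant histories [5] | No bound given |
| Exponential sums of the type in [6, 7] | $O(\log^2(1/\varepsilon))$ |
| Best single embedding or probability mixture (Theorem 4) | $\Theta(\log^2(1/\varepsilon))$ |
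| Signed ensemble (Theorems 2 and 4) | $\Theta(\log^{2/3}(1/\varepsilon))$ |

The third line covers every linear time-invariant embedding, however its variables are chosen. This includes Prony fits and the continuous-time form of the scheme of Ref. [5]. No better choice of basis can therefore reach the last line.

Multilevel Monte Carlo and its unbiased variants [19] address a different cost. Applied to a sequence of increasingly accurate embeddings, they can reduce the average work per sample. Their bias, however, is that of the finest level, which must still have $\Omega(\log^2(1/\varepsilon))$ variables. Our bound concerns the largest system that is ever simulated, and we do not claim optimality of the total Monte Carlo work.

## V. Conclusion

The accuracy of a single Markovian embedding is limited by the singular values that it discards. We have shown that this limit does not apply to trajectory averages when the embedding may vary between trajectories and carry a sign. The construction has the following properties.

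- It raises the error of a coarse embedding to any chosen power, at the price of two variables per power and with sampling overhead at most $e^{2\tau}$.
- For sectorial kernels, including both benchmarks of Ref. [5], it lowers the number of variables from $O(\log^2(1/\varepsilon))$ to $O(\log^{2/3}(1/\varepsilon))$. This order is optimal for subdiffusion.
- It allows nonlinear forces, sign-changing kernels and noise unrelated to the friction. Each trajectory solves an ordinary Markovian equation at cost $O(d)$ per step.

The results have definite limits. They concern averages of analytic observables under analytic forces, rather than individual paths, and they do not include the time-step error. The constants depend on $T$ through Grönwall's inequality, so stationary averages are covered only through a finite equilibration run. The constants in the upper and lower exponents are not matched. Finally, the gain is asymptotic in $\varepsilon$, and its size at the accuracies of routine simulations remains to be measured.
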